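# Chaos and hyperchaos with distributed time delays, a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar system with exponentially distributed delays reduces to a planar flow and cannot be chaotic. Which other delay distributions have this property? We prove that, among distributions with an exponentially decaying tail, there are none. For systems with linear decay and delayed production, the possibility of chaos is decided by the sign of a single Fourier integral, and a feedback with one hump always suffices. This criterion is necessary and sufficient for all but countably many decay rates. For gamma distributions it holds for every decay rate, and chaos is possible exactly when the shape parameter satisfies $p>1$. Arbitrarily many positive Lyapunov exponents are possible exactly when $p>1$ is not an integer. All proofs are analytic.

## 1. Introduction

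### 1.1 Distributed delays and chaos

In their review [1], Wernecke, Sándor and Gros relate the types of time delay to the chaotic states they induce. For a distribution $g$ of delays they consider

$$\dot x=F(x,\alpha),\qquad \alpha(t)=(g*x)(t)=\int_0^\infty x(t-\tau)\,g(d\tau).\tag{1}$$

They note in their Sect. 2.7 that an exponential $g$ makes (1) two-dimensional. This excludes chaos for the Mackey–Glass system [2], which has the form

$$\dot x=-bx+f(\alpha).\tag{2}$$

The present paper turns this observation into a classification of delay distributions.

For a single sharp delay, chaos has long been proved for suitably constructed feedbacks [3,4]. A computer-assisted proof for the Mackey–Glass function itself appeared recently [5].

For distributed delays, simulations show that broadening tends to suppress chaos [6,7]. The onset of linear instability at the gamma shape $p=1$ was observed in [8]. The closest earlier work I know is that of Sparrow [9]. He exhibited chaos in a three-stage loop with piecewise linear feedback, which corresponds to one gamma distribution with $p=2$. For finite-dimensional loops, Genesio and Tesi [10] proposed heuristic frequency criteria for chaos. The results below concern an arbitrary prescribed distribution, reducible or not, and give conditions that are both necessary and sufficient.

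Several ideas are borrowed. The exclusion of chaos in Sect. 3.1 is a version of the classical frequency argument for Volterra equations [11,12]; what is new is the converse. Forcing an oscillation near its turning points is familiar from grazing dynamics [13], and the use of large gains from the anti-integrable limit [14]. Periodic gains were used to place the multipliers of finite-dimensional systems in [15].

### 1.2 Outline

The rest of the introduction fixes definitions and treats linear feedback. Sect. 2 states the classification. Sect. 3 proves the results on chaos by reduction to a discrete system, and Sect. 4 treats hyperchaos.

### 1.3 States and state histories

Throughout, $g$ is a probability measure on $(0,\infty)$ with $\int e^{c\tau}g(d\tau)<\infty$ for some $c>0$. Discrete delays are allowed. The Laplace transform $\hat g$ is holomorphic for $\operatorname{Re}s>-c$.

State histories may be infinitely long. We therefore work with bounded solutions defined for all $t\in\mathbb R$, with the topology of locally uniform convergence. Time acts by translation.

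For $b\ne0$, the map $x\mapsto\alpha$ takes bounded solutions of (2) bijectively to bounded solutions of

$$\dot\alpha=-b\alpha+g*f(\alpha).\tag{3}$$

Its inverse is $x=e_b*f(\alpha)$, where $e_b$ is the integrable fundamental solution of $d/dt+b$. Both maps commute with translations and are continuous on uniformly bounded sets.

### 1.4 Entropy and Lyapunov exponents

A system is called *chaotic* if it has a compact translation-invariant set of solutions with positive topological entropy.

It is *hyperchaotic of order $k$* if, in addition, every solution in this set has at least $k$ positive Lyapunov exponents. Precisely, for a fixed $\lambda>0$ the linearized equation has a $k$-dimensional space of solutions whose nonzero elements satisfy

$$\delta x(t)=O(e^{\lambda t})\quad(t\to-\infty),\qquad \limsup_{t\to\infty}\frac1t\log|\delta x(t)|\ge\lambda.\tag{4}$$

### 1.5 Educational example: linear feedback

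For $f(\alpha)=\kappa\alpha$ the characteristic function is $\Delta(s)=s+b-\kappa\hat g(s)$. Define

$$P(\omega)=\int_0^\infty(b\sin\omega\tau+\omega\cos\omega\tau)\,g(d\tau).\tag{5}$$

Then

$$\operatorname{Im}\frac{b+i\omega}{\hat g(i\omega)}=\frac{P(\omega)}{|\hat g(i\omega)|^2}.\tag{6}$$

Hence $i\omega$, with $\omega>0$, is a root of $\Delta$ for some real $\kappa$ exactly when $P(\omega)=0$ and $\hat g(i\omega)\ne0$. We call such an $\omega$ a *crossing frequency*.

Put $H=\hat g/\Delta$. Differentiating (6) at a crossing frequency gives

$$\operatorname{Re}\,(1/H)'(i\omega)=P'(\omega)/|\hat g(i\omega)|^2.$$

If $P'(\omega)\neq0$, then $H$ has a simple pole at $i\omega$, and its residue has nonzero real part.

## 2. Types of delay distributions

### 2.1 Regular decay rates

Call $b\ne0$ *regular* if, for every crossing frequency $\omega$, one has $P'(\omega)\ne0$ and $g$ has no atom at a multiple of $\pi/\omega$.

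**Lemma 1.**

(i) All but countably many $b$ are regular.

(ii) If $g$ is not exponential, some regular $b\in\mathbb R$ has a crossing frequency.

(iii) If $b>0$ and $P(\omega)<0$ for some $\omega>0$, there is a crossing frequency.

*Proof.* Write $\hat g(i\omega)=g_c-ig_s$ and $\beta(\omega)=-\omega g_c/g_s$.

(i) At a crossing frequency, $g_s\ne0$, $b=\beta(\omega)$ and $P'=-g_s\beta'$. The meromorphic function $\beta$ has at most countably many critical values. The atoms of $g$ exclude at most countably many frequencies.

(ii) Since $g_s>0$ for small $\omega>0$, it suffices by (i) to show that $\beta$ is not constant. If $\beta\equiv b$, then

$$(b-s)\hat g(s)=(b+s)\hat g(-s)$$

near the imaginary axis. The two sides define an even entire function of at most linear growth, which is therefore constant. Thus $\hat g(s)=b/(b-s)$, and $g$ is exponential with rate $-b$.

(iii) Suppose there is no crossing frequency, and put $K(s)=\hat g(s)/(s+b)$. In the right half-plane $|K(s)|\le1/|s+b|$. By the argument principle, the number of solutions of $K(s)=c$ in that half-plane is locally constant for real $c\ne0,1/b$.

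This number is zero for $|c|\ge1/b$, hence for all $c<0$. As $c\uparrow1/b$, all solutions approach $s=0$, where $K'(0)<0$. For $0<c<1/b$ there is therefore only one solution, the real one.

So $K$ takes no nonzero real value in the open first quadrant. Being an open map, it takes no real value there at all. Since $K'<0$ on the positive axis, $\operatorname{Im}K<0$ in the quadrant. On the imaginary axis this gives $P\ge0$, a contradiction. ∎

### 2.2 Arbitrary flows

**Theorem 1.** *There is a smooth $F$ for which (1) is chaotic if and only if $g$ is not an exponential distribution.*

### 2.3 Feedback of Mackey–Glass type

A feedback is of *Mackey–Glass type* if it is smooth on $[0,\infty)$, increases strictly from $f(0)=0$ to a single maximum, and then decreases strictly to zero.

**Theorem 2.** *Let $b>0$.*

*(a) If $P(\omega)\ge0$ for all $\omega>0$, then (2) is not chaotic for any continuous $f$.*

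*(b) If $P(\omega)<0$ for some $\omega>0$ and $b$ is regular, then (2) has a chaotic set of positive solutions for some $f$ of Mackey–Glass type. The same holds for every continuous feedback that is uniformly close enough to this $f$.*

For example, a finite mixture of exponential distributions has $P>0$. It therefore excludes chaos in (2) for $b>0$. If it involves two different rates, Theorem 1 nevertheless allows chaos in (1).

For a single delay or a uniform distribution, with mean $\tau_m$ and half-width $\tau_w\le\tau_m$,

$$P(\omega)=\operatorname{sinc}(\omega\tau_w)\,|b+i\omega|\,\sin\big(\omega\tau_m+\arctan(\omega/b)\big).$$

The last factor has simple zeros, none with $\omega\tau_m\in\pi\mathbb Z$, and the first has $\omega\tau_m<\pi$. So every $b>0$ is regular and (b) applies.

### 2.4 Gamma distributions

**Theorem 3.** *Let $g(d\tau)=\gamma^p\tau^{p-1}e^{-\gamma\tau}d\tau/\Gamma(p)$. For any fixed $b,\gamma>0$, the dynamics attainable in (2) by a choice of smooth $f$ are as follows.*

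| Shape | Chaos | Attainable orders of hyperchaos |
|---|---|---|
| $0<p\le1$ | impossible | none |
| $p=2,3,\dots$ | possible with Mackey–Glass type $f$ | bounded |
| $p>1$, not an integer | possible with Mackey–Glass type $f$ | all |

Here $\hat g(s)=(1+s/\gamma)^{-p}$, and $P$ is a positive multiple of

$$\sin\big(p\arctan(\omega/\gamma)+\arctan(\omega/b)\big).$$

The argument increases with positive derivative from $0$ to $(p+1)\pi/2$. Every $b>0$ is therefore regular, and the middle column follows from Theorem 2.

For integer $p$, the linear chain trick [1,7] gives $p+1$ ordinary differential equations, which bounds the order. The last entry of the table is proved in Sect. 4.

## 3. Characterizing the dynamics

### 3.1 Absence of chaos

For exponential $g$, the pair $(x,\alpha)$ follows a planar flow. By the Poincaré–Bendixson theorem its ergodic measures sit on fixed points or cycles. The variational principle gives zero entropy, which is one direction of Theorem 1.

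*Proof of Theorem 2(a).* Take an ergodic invariant measure on a compact invariant set. Let $\sigma$ be the spectral measure of the stationary process $u=f(\alpha)$. The product $u\dot\alpha$ is the time derivative of a bounded function of $\alpha$, so its mean vanishes. By (3),

$$0=\langle u\dot\alpha\rangle=\int\operatorname{Re}\frac{i\omega\hat g(i\omega)}{b+i\omega}\,\sigma(d\omega)=\int\frac{\omega P(\omega)}{b^2+\omega^2}\,\sigma(d\omega).$$

The integrand is nonnegative. Its zeros are isolated, because $P$ is analytic and $P'(0)>0$. Thus $\sigma$ is purely atomic.

Each coordinate $x(t)=(e_b*u)(t)$ then lies in the closed span of the eigenfunctions of the flow. These coordinates generate the Borel sets, so the flow has discrete spectrum and zero entropy. The variational principle completes the proof. ∎

### 3.2 The kick map

From now on, $b$ is regular and $\kappa$ belongs to a crossing frequency. Then $|\kappa|>|b|$, so $\Delta(0)\ne0$. The imaginary roots $\pm i\omega_j$ of $\Delta$ are finite in number. Order them as

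$$\omega=\omega_0>\omega_1>\dots>0.$$

Let $\rho_j$ be the residue of $H$ at $i\omega_j$, and put

$$h=\pi/\omega,\qquad \rho=2\operatorname{Re}\rho_0\ne0,\qquad z_j=-e^{i\omega_jh}\quad(j\ge1).$$

Because $\omega$ is the largest frequency, the numbers $1,z_j,\bar z_j$ are all distinct.

**Green's functions.** Write

$$\mathcal D\alpha=\dot\alpha+b\alpha-\kappa g*\alpha,\qquad \Gamma^0(t)=\sum_j2\operatorname{Re}(\rho_je^{i\omega_jt}).$$

In a narrow strip $|\operatorname{Re}s|\le c<1$, the function

$$H(s)-\sum_j\Big(\frac{\rho_j}{s-i\omega_j}+\frac{\bar\rho_j}{s+i\omega_j}\Big)-\frac{\hat g(s)-\Gamma^0(0)}{s+1}$$

is holomorphic and $O(|s|^{-2})$. Its inverse transform is continuous and $O(e^{-c|t|})$.

Let $\Gamma^+$ be the inverse transform of $H$ in $0<\operatorname{Re}s<c$, and let $\Gamma^-=\Gamma^+-\Gamma^0$. The decomposition shows that:

- $\mathcal D\Gamma^\pm=g$ in the sense of distributions;
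- $\Gamma^\pm$ is bounded and decays exponentially as $t\to\mp\infty$;
- $\Gamma^\pm$ is continuous except at atoms of $g$, hence at every point of $h\mathbb Z$.

Set $q_n=(-1)^n\Gamma^+(nh)$ for $n\le0$, and $q_n=(-1)^n\Gamma^-(nh)$ for $n\ge1$.

**The feedback.** We perturb the oscillation $\cos\omega t$ near its turning points. Let $\kappa_1$ be real, and let $\varphi_\pm$ be continuous functions vanishing on a left half-line. For small $\eta>0$ put

$$f_\eta(\alpha)=(\kappa+\eta\kappa_1)\alpha+\sqrt\eta\,\Big[\varphi_+\Big(\frac{\alpha-1}\eta\Big)-\varphi_-\Big(\frac{-\alpha-1}\eta\Big)\Big],\tag{7}$$

$$\psi_\pm(A)=\frac{\kappa_1h}2+\int_{\mathbb R}\varphi_\pm(A-\omega^2\sigma^2/2)\,d\sigma.\tag{8}$$

An index $n$ in place of $\pm$ means $+$ for even $n$ and $-$ for odd $n$. With $A_+=\max(A,0)$, we will use the identity

$$c_\omega\int_{\mathbb R}\sqrt{(A-\omega^2\sigma^2/2)_+}\,d\sigma=A_+,\qquad c_\omega=\sqrt2\,\omega/\pi.\tag{9}$$

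The *kick map* is the following system for two-sided sequences $X=(a,\xi,A)$, where $a,A$ are real, the $\xi_j$ are complex, and $\mu_n=\psi_n(A_n)$:

$$\begin{aligned}
a_{n+1}&=a_n+\rho\mu_n,\\
\xi_{j,n+1}&=z_j(\xi_{j,n}+2\rho_j\mu_n)\qquad(j\ge1),\\
A_n&=a_n+\sum_{j\ge1}\operatorname{Re}\xi_{j,n}+\sum_lq_{n-l}\mu_l.
\end{aligned}\tag{10}$$

Here $1+\eta A_n$ represents the size of the $n$th extremum, and $\eta\mu_n$ the kick received there.

For a bounded real sequence $m$ of *gains*, let $\mathcal L_m$ be the operator on $\ell^\infty$ given by the left sides of (10) minus the right sides, with $\mu_n=m_nA_n$.

### 3.3 From the kick map to the delay system

**Proposition 1.** *Let $N$ be even and $0<\delta\le1$. Suppose that (10) has uniformly bounded solutions $X^S$, indexed by the subsets $S\subset N\mathbb Z$, such that:*

1. *$\psi_n$ is affine on $[A^S_n-\delta,A^S_n+\delta]$, with slope $m_n^S$;*
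2. *the operators $\mathcal L_{m^S}$ have uniformly bounded inverses;*
3. *$|A_n^S-A_n^{S'}|\ge\delta$ for $n\in S\setminus S'$.*

*Let $0<\varepsilon<\delta/10$, let $\eta$ be small enough, and put $J=[-\eta^{1/3},\eta^{1/3}]$. For every continuous $f$ with $|f-f_\eta|\le\eta^2$ and every $S$, equation (3) has a solution with*

$$(-1)^n\alpha(t_n+s)=\cos\omega s+\eta v_n(s)\qquad(|s|\le h),\tag{11}$$

$$|t_{n+1}-t_n-h|\le C\eta,\qquad |v_n|\le C,\qquad |v_n-A^S_n|\le2\varepsilon\ \text{ on }J.$$

*The constant $C$ is independent of $S,\varepsilon,\eta$. The closure of the translates of these solutions is compact and has positive entropy.*

*Proof.*

**Step 1: pulses.** Let $e=f-f_\eta$. Choose a continuous $\chi:\mathbb R\to[0,1]$ with $\chi(y)+\chi(-y)=1$ and $\chi(y)=0$ for $y\le-1/4$. Put

$$W_\pm(y)=\kappa_1y_++\eta^{-1/2}\varphi_\pm\big((y-1)/\eta\big)\pm\eta^{-1}e(\pm y)\chi(y).$$

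Then $f(\alpha)-\kappa\alpha=\eta[W_+(\alpha)-W_-(-\alpha)]$, and $W_\pm(y)=0$ for $y\le-1/4$.

The unknowns are a sequence $X$ and functions $\theta_n\in C[-h,h]$, subject to

$$\|X-X^S\|_\infty\le\varepsilon,\qquad\theta_n(0)=0,\qquad|\theta_n|\le C_1,\qquad|\theta_n|\le\varepsilon'\ \text{ on }J.\tag{12}$$

We choose first $C_1$, then $\varepsilon'\le\varepsilon$, and finally $\eta$. Define

$$v_n=A_n+\theta_n,\qquad U_n(s)=W_n\big(\cos\omega s+\eta v_n(s)\big).$$

Each $U_n$ vanishes for $|s|\ge2h/3$ and is extended by zero.

The part of $U_n$ containing $\varphi_n$ vanishes outside $J$, since there $1-\cos\omega s\gg\eta$. On $J$ we have $|v_n-A_n^S|\le1$, so this part is in fact supported in $|s|\le C\sqrt\eta$. The substitution $s=\sqrt\eta\,\sigma$ shows that it has bounded $L^1$ norm and integral

$$\psi_n(A_n)-\kappa_1h/2+o(1).$$

The rest of $U_n$ is $\kappa_1(\cos\omega s)_++O(\eta)$. Here and below, $o(1)$ tends to zero with $\varepsilon'$ and $\eta$, uniformly in $n$, $S$ and the unknowns. For small $\eta$, the bound on $\|U_n\|_1$ does not depend on $C_1$.

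**Step 2: exact equations.** With constants $a_*\in\mathbb R$ and $\xi_{j*}\in\mathbb C$ to be fixed in Step 3, put

$$\zeta_{0,n}=1+\eta(a_n+a_*),\qquad\zeta_{j,n}=\eta(\xi_{j,n}+\xi_{j*})\quad(j\ge1),$$

$$Z_{j,n}=\zeta_{j,n}+2\eta\rho_j\int e^{-i\omega_js}U_n(s)\,ds.$$

Define the times by $t_0=0$ and

$$t_{n+1}-t_n=h_n:=h-\omega^{-1}\arg Z_{0,n}=h+O(\eta).$$

Let $u_l(t)=(-1)^l\eta\,U_l(t-t_l)$ and $u=\sum_lu_l$. Set

$$\alpha_n(t)=(-1)^n\sum_j\operatorname{Re}\big(\zeta_{j,n}e^{i\omega_j(t-t_n)}\big)+\sum_{l\ge n}(\Gamma^+*u_l)(t)+\sum_{l<n}(\Gamma^-*u_l)(t).\tag{13}$$

The series converge locally uniformly, with absolute sums $O(1+|t|)$. Hence $\mathcal D\alpha_n=g*u$ on $\mathbb R$.

Since $\Gamma^+-\Gamma^-=\Gamma^0$, we have $\alpha_{n+1}=\alpha_n$ provided that

$$\zeta_{j,n+1}=-e^{i\omega_jh_n}Z_{j,n}\quad\text{for all }j.\tag{14}$$

For $j=0$ this is the real equation $\zeta_{0,n+1}=|Z_{0,n}|$. Finally define

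$$\tilde v_n(s)=\eta^{-1}\big[(-1)^n\alpha_n(t_n+s)-\cos\omega s\big].$$

Suppose that (14) holds and that $\tilde v_n=v_n$ for all $n$. Then the $\alpha_n$ are a single function $\alpha$ of the form (11).

The even pulses sum to $\eta W_+(\alpha)$. This holds by definition within distance $2h/3$ of an even $t_n$. Elsewhere $\alpha\le-1/2+O(\eta)$, and both sides vanish. Likewise the odd pulses sum to $-\eta W_-(-\alpha)$. Thus $u=f(\alpha)-\kappa\alpha$, and $\alpha$ solves (3).

**Step 3: estimates.** The contribution of pulse $l$ to $\tilde v_n$ decays exponentially in $|n-l|$. Hence $|\tilde v_n|\le C_2$, with $C_2$ independent of $C_1$. Take $C_1=2C_2$.

For fixed $n-l$ we have $t_n-t_l=(n-l)h+O(\eta)$, and $\Gamma^\pm$ is continuous at $(n-l)h$. Write $\mu_n=\psi_n(A_n)$. Step 1 and dominated convergence give, for $s\in J$,

$$\tilde v_n(s)=a_n+a_*+\sum_{j\ge1}\operatorname{Re}(\xi_{j,n}+\xi_{j*})+\sum_lq_{n-l}\mu_l+c_*+o(1).$$

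Similarly,

$$\int e^{-i\omega_js}U_n(s)\,ds=\mu_n+c_j+o(1).$$

The constants $c_*,c_j$ come from the term with $\kappa_1$. We have $c_0=0$, because $\int_{-h}^h(\cos\omega s)_+e^{-i\omega s}ds=h/2$.

The same continuity argument, using only the support and $L^1$ bounds of Step 1, gives

$$\sup_n\sup_{s\in J}|\tilde v_n(s)-\tilde v_n(0)|\to0\qquad(\eta\to0),\tag{15}$$

independently of $\varepsilon'$.

Choose $\xi_{j*}$ to solve $\xi_{j*}=z_j(\xi_{j*}+2\rho_jc_j)$, which is possible as $z_j\ne1$. Put $a_*=-c_*-\sum_j\operatorname{Re}\xi_{j*}$. Equations (14), divided by $\eta$, together with $A_n=\tilde v_n(0)$, are now (10) up to errors $o(1)$. By hypothesis 1 they read

$$\mathcal L_{m^S}(X-X^S)=\mathcal E(X,\theta),\qquad\|\mathcal E\|_\infty=o(1).$$

**Step 4: fixed point.** Consider the map

$$(X,\theta)\mapsto\Big(X^S+\mathcal L_{m^S}^{-1}\mathcal E,\ \big(\tilde v_n-\tilde v_n(0)\big)_n\Big).$$

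By hypothesis 2 and (15), it preserves the closed convex set (12) when $\varepsilon'$ and then $\eta$ are small.

The map is continuous in the product topology. For $\mathcal E$ and $\tilde v$ this follows from the uniformly small tails in (13). For $\mathcal L_{m^S}^{-1}$ it holds because $\mathcal L_{m^S}$ is continuous and injective on closed balls, which are compact in this topology.

For fixed $\eta$ the $U_l$ are uniformly bounded. Continuity of translation in $L^1_{\rm loc}$, applied to $\Gamma^\pm$, makes the $\tilde v_n$ equicontinuous. The image of the map is therefore relatively compact. The Schauder–Tychonoff theorem gives a fixed point, and Step 2 gives the solution.

**Step 5: entropy.** The solutions and their derivatives are uniformly bounded, which gives compactness.

Take $S,S'\subset\{N,2N,\dots,jN\}$. Suppose their solutions differ by less than $\eta\delta/2$ on $[-h,(2jN+1)h]$. We claim that $|t_n-t_n'|\le h/4$ for $0\le n\le jN$. The bound for $n-1$ gives $|t_n-t_n'|\le h/2$. Evaluating both solutions at $t_n$ then gives $\cos\omega(t_n-t'_n)=1-O(\eta)$, which is the bound for $n$.

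Comparing the extrema on $[t_n-h/2,t_n+h/2]$ now yields

$$|A_n^S-A_n^{S'}|\le\delta/2+4\varepsilon<\delta.$$

Hence $S=S'$. The $2^j$ solutions are thus separated, and the entropy is at least $\log2/(2Nh)$. ∎

### 3.4 Chaos from a single hump

**Lemma 2.** *Let $T$ be meromorphic near the unit circle and not everywhere real on it. For real $m$ with $|m|$ large, $1-mT$ has no zero on the circle. The coefficients in*

$$\frac1{1-mT(z)}=\sum_nw_nz^{-n}$$

*decay exponentially, and $\sup_n|w_n|\to0$ as $|m|\to\infty$.*

*Proof.* By analyticity, $T$ is real at only finitely many points of the circle. This gives the first assertion and the exponential decay.

Put $\epsilon=1/m$, so that

$$w_n=\frac1{2\pi i}\oint\frac{\epsilon\,z^{n-1}}{\epsilon-T(z)}\,dz.$$

Fix a thin closed annulus in which $T$ has no zeros off the unit circle. Move the contour to its inner boundary for $n\ge0$, and to its outer boundary for $n<0$. The new integral is $O(\epsilon)$, uniformly in $n$.

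The poles crossed are bounded in number and approach zeros of $T$. Near a zero of order $d$ they are simple and satisfy $|T'|\asymp|\epsilon|^{1-1/d}$. Their residues are therefore $O(|\epsilon|^{1/d})$, again uniformly in $n$. ∎

The transfer function of (10) from $\mu$ to $A$ is

$$T(z)=\frac\rho{z-1}+\sum_{j\ge1}\Big(\frac{z_j\rho_j}{z-z_j}+\frac{\bar z_j\bar\rho_j}{z-\bar z_j}\Big)+\sum_nq_nz^{-n}.$$

It is not real on the circle near $z=1$, because $\rho$ is real and nonzero. For a constant gain $m$, the symbol of $\mathcal L_m$ has determinant

$$(z-1)\prod_{j\ge1}(z-z_j)(z-\bar z_j)\cdot\big(1-mT(z)\big).$$

The poles $1,z_j,\bar z_j$ of $T$ are distinct and have nonzero residues. By Lemma 2 the determinant has no zero on the circle for large $|m|$, so $\mathcal L_m$ is invertible.

*Proof of Theorems 1 and 2(b).* Lemma 1 provides a crossing frequency in both cases. Choose $m$ large and of the same sign as $\kappa$, and then a large even $N$, such that

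$$\sup_n\sum_i|w_{n+iN}|\le1/10.\tag{16}$$

Take $\kappa_1=-2m/h$ and

$$\varphi_-(y)=mc_\omega\sqrt{(y+1)_+},\qquad\varphi_+(y)=\varphi_-(y)-2mc_\omega\sqrt{(y-1/2)_+}.$$

By (9), for $A\ge-1$,

$$\psi_-(A)=mA,\qquad\psi_+(A)=m\big[A-(2A-1)_+\big].$$

For a bounded sequence $c$, the bounded solution of (10) with $\mu=m(A-c)$ has $A=c-w*c$. Given $S$, let $c$ be supported on $S$ and solve

$$c-2w*c=1\quad\text{on }S.\tag{17}$$

By (16), a Neumann series gives a solution with $|c_n|\le5/4$. Thus $|A_n-\mathbf 1_S(n)|\le1/8$ and $c_n=(2A_n-1)_+$. We have found a solution of the kick map, and hypotheses 1 and 3 hold with $\delta=1/4$.

The slopes are $-m$ on $S$ and $m$ elsewhere. To invert $\mathcal L_{m^S}$, write $\mu=m(A-c)$ with $c=2A\mathbf 1_S$ and apply $\mathcal L_m^{-1}$. This leads to (17) with another bounded right side. Hence hypothesis 2 holds as well.

Proposition 1 now applies. Choosing a smooth $f$ within $\eta^2$ of $f_\eta$ proves Theorem 1.

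For Theorem 2(b), note that the solutions stay in $I=[-1-2\eta,1+2\eta]$. Only the values of $f$ on $I$ matter. For small $\eta$, the function $f_\eta/\kappa$ increases strictly up to $1+\eta/2$. It decreases strictly on the rest of $I$, because

$$\frac{\varphi_+'(y)}{mc_\omega}=\frac1{2\sqrt{y+1}}-\frac1{\sqrt{y-1/2}}\le-\frac1{2\sqrt3}\qquad(1/2<y\le2).$$

Choose a smooth $f$ of the same shape within $\eta^2/2$ of $f_\eta$ on $I$. It has one hump if $\kappa>0$. If $\kappa<0$, replace $\alpha$ by $-\alpha$ and $f$ by $-f(-\,\cdot)$, which has one hump.

Finally, $\alpha+Y$ solves (3) with the feedback $f(\,\cdot-Y)+bY$. For large $Y$, the solutions are positive and so is this feedback on $I+Y$. Extend it to a function of Mackey–Glass type. The unused margin $\eta^2/2$ gives the statement on perturbations. ∎

## 4. Hyperchaos

Let $g$ be a gamma distribution with non-integer $p>1$, let $b>0$, and fix $k\ge2$. Choose $\kappa$ and $\omega$ as in Sect. 3.2. Since $|b+i\nu|/|\hat g(i\nu)|$ increases strictly with $\nu>0$, the only imaginary roots are $\pm i\omega$. The variables $\xi_j$ are therefore absent.

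We first find periodic gains with $k$ growing solutions. We then build a chaotic set along which the kick map has exactly these gains.

### 4.1 The sampled response

Let $R$ be the solution of $\mathcal DR=g$ that vanishes for $t\le0$. It is continuous, and $|R(t)|\le C\Lambda_0^{t/(2h)}$ for some $\Lambda_0>1$. Put $r_n=(-1)^nR(nh)$.

The Laplace transform of $R$ is

$$H(s)=\frac{\gamma^p}{(s+b)(s+\gamma)^p-\kappa\gamma^p}.$$

Since $\sin\pi p\ne0$, the denominator has no zero on either side of the cut $(-\infty,-\gamma]$. It has finitely many zeros elsewhere. Wrapping the inversion contour around the cut gives

$$R(t)=\text{an exponential polynomial}+\int_0^\infty e^{-(\gamma+y)t}\sigma(y)\,dy,$$

$$\sigma(y)=\frac{\gamma^p\sin\pi p}{\pi}\cdot\frac{(b-\gamma-y)y^p}{|(b-\gamma-y)y^pe^{i\pi p}-\kappa\gamma^p|^2}.$$

It follows that, for each $d\ge1$, **the sequence $(r_{dn})$ satisfies no nontrivial linear recurrence with constant coefficients for all large $n$.**

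Indeed, after removing the signs, a recurrence could be multiplied by a polynomial that annihilates the exponential polynomial. Substitute $z=e^{-(\gamma+y)dh}$, which turns $\sigma(y)dy$ into a nonzero signed measure on $[0,1]$ without atoms. Some nonzero polynomial times this measure would have all moments equal to zero. This contradicts the Weierstrass approximation theorem.

### 4.2 Many growing directions

Let $Q=(r_{n-l})$, a strictly lower triangular matrix. For diagonal gains $m$ define

$$Q[m]=Q+QmQ+QmQmQ+\cdots.$$

The entry $Q[m]_{nl}$ is a finite sum that involves only gains strictly between $l$ and $n$. Moreover $Q[m][m']=Q[m+m']$.

**Lemma 3.** *There are a period $N$, a nonempty open set $\mathcal O\subset\mathbb R^{N-1}$ and a number $m_*$ with the following property. For $N$-periodic gains with $(m_1,\dots,m_{N-1})\in\mathcal O$ and $m_0>m_*$, the equation $V=QmV$ has a $k$-dimensional space of solutions. These are $O((2\Lambda_0)^n)$ as $n\to-\infty$ and grow at most exponentially as $n\to\infty$.*

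*Proof.* In Steps 1 and 2 we use only the sites of a sublattice $d\mathbb Z$ with $r_d\ne0$. After relabelling we may assume $r_1\ne0$.

**Step 1: $k$ sites that do not influence each other.** We construct gains and sites $1\le n_1<\dots<n_k$ such that $m_{n_a}=0$ and $Q[m]_{n_an_{a'}}=0$ for all $a,a'$.

By Ramsey's theorem there is an infinite set of positive sites on which the entries of $Q$ below the diagonal are either all zero or all nonzero. In the first case we are done.

In the second case, list this set as $n_1<l_1<l_1'<l_2<l_2'<\cdots$ and treat the pairs in order:

- If the current entry $(l_i,n_1)$ vanishes, keep the site $l_i$.
- Otherwise choose the gain at $l_i$ so that the entry $(l_i',n_1)$ vanishes, and keep $l_i'$. This is possible because $Q_{l_i'l_i}\ne0$.

Column $n_1$ now vanishes on the infinite set of kept sites, and these sites carry no gain. Further gains placed on them do not change that column. Repeat the argument on the kept sites with the new matrix. After at most $k$ rounds the required sites are found.

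**Step 2: coupling consecutive blocks.** Retain these gains on $B=\{1,\dots,L\}$, where $L=n_k$. Append sites $M=\{L+1,\dots,N\}$ with nonzero gains still to be chosen, and extend periodically. Define the $k\times k$ matrices

$$Y_i=\big(Q[m]_{n_a+iN,\,n_{a'}}\big)_{a,a'}.$$

Step 1 gives $Y_0=0$. We claim that $Y_1$ can be made invertible.

Let $E$ consist of the columns $n_a$ of $(I-mQ_{BB})^{-1}$, and $E'$ of the rows $n_a$ of $(I-Q_{BB}m)^{-1}$. Both have rank $k$ and are independent of $N$. Put $B'=B+N$ and $D=\operatorname{diag}(1/m_l)_{l\in M}$. Then $Y_1$ is the Schur complement of the upper left block in

$$\begin{pmatrix}Q_{MM}-D&Q_{MB}E\\E'Q_{B'M}&E'Q_{B'B}E\end{pmatrix}.\tag{18}$$

We use a standard rank identity for matrices with free entries (cf. [16]). If one entry is an indeterminate, the rank is one plus the smaller of the two ranks obtained by deleting its row or its column. To check this, reduce the complementary submatrix to diagonal form.

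Apply the identity to each entry of $D$. Call a site a *source* if its column is kept, and a *target* if its row is kept. The generic rank of $Y_1$ is then the smallest rank of the remaining submatrix of (18), over all such labellings of $M$.

Suppose that for every $N$ some labelling gives rank less than $k$. The sources $l$ followed by a target $l+1$ give a triangular submatrix with diagonal $r_1$. There are thus fewer than $k$ of them, so $M$ consists of at most $2k$ runs of equal label.

Along a subsequence $N\to\infty$, the pattern of runs is fixed, and each length is either constant or tends to infinity. Call the latter runs long. There are three cases.

- The first long run consists of targets. It starts at a fixed site, so the rows of $QE$ beyond that site have rank less than $k$. A nonzero kernel vector gives a recurrence for $r$.
- The last long run consists of sources. The same argument applies to $E'Q$.
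- Otherwise a long source run is followed, at fixed distance, by a long target run. Then an infinite Hankel matrix $(r_{c+i+j})_{i,j\ge0}$ has rank less than $k$. This again gives a recurrence.

Each case contradicts Sect. 4.1, which proves the claim.

**Step 3: large gains.** Return to the full lattice, with zero gains off the sublattice and the period $N$ rescaled accordingly. Let all periodic gains except those at the sites $n_a$ vary slightly, and compute the $Y_i$ with $m_{n_a}=0$. Then $Y_0$ is small and strictly lower triangular, $Y_1^{-1}$ is bounded, and $\|Y_i\|\le C^i$ for $i\geq1$.

Now place large gains at the $n_a$, and put $D_*=\operatorname{diag}(1/m_{n_a})$. By the inverse function theorem, the equation

$$\sum_{i\ge1}Y_iZ^i=D_*-Y_0$$

has a real matrix solution with $\|Z\|\le C\|D_*-Y_0\|$. The right side is invertible, and hence so is $Z$.

For $U\in\mathbb R^k$, apply the kicks $Z^{-j}U$ at the sites $n_a+jN$, for all $j\in\mathbb Z$. The response $V$ of the system with the remaining gains converges when $Z$ is small. At these sites it equals

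$$\sum_{i\ge0}Y_iZ^{i-j}U=D_*Z^{-j}U.$$

So the kicks are exactly those produced by the gains $m_{n_a}$, and $V=QmV$. For small enough $Z$ the growth bounds hold. Finally, shift the index so that $n_1=0$. ∎

### 4.3 A chaotic set with these gains

If $\mathcal L_m$ is invertible, let $G$ be the $A$-component of the bounded solution of (10) with $\mu=mA+\mathbf 1_{\{0\}}$.

**Lemma 4.** *The gains in Lemma 3 can be chosen such that $\mathcal L_m$ is invertible and $G_0\ne0$.*

*Proof.* Group the sites into periods. Then $\mathcal L_m$ is a convolution whose matrix symbol is holomorphic near the unit circle. Let $\mathcal Z(m)$ be the set of zeros of its determinant on the circle. The operator is invertible exactly when $\mathcal Z(m)$ is empty, and in that case $G$ decays exponentially.

Each $m_l$ occurs in only one column of the symbol. The determinant is therefore $d_0-m_ld_1$, with $d_0,d_1$ polynomial in the other gains. By the determinant formula for a rank-one change, $T_l=d_1/d_0$ is the transfer function from kicks to amplitudes on $l+N\mathbb Z$ when $m_l=0$.

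When the other gains vanish,

$$T_l(z)=\frac\rho{z-1}+\sum_iq_{iN}z^{-i},$$

which is not everywhere real on the circle. So at a suitable $z$, $\operatorname{Im}(d_1\bar d_0)$ is a nonzero polynomial in the other gains. For almost all values of these, it has only finitely many zeros on the circle. For all but finitely many $m_l$, every point of $\mathcal Z(m)$ is then a common zero of $d_0$ and $d_1$.

Consequently, for almost every $m$, we have $\mathcal Z(m)\subset\mathcal Z(m')$ whenever $m'$ differs from $m$ in one coordinate. Changing the coordinates one at a time gives this inclusion for almost every pair $(m,m')$.

By Sect. 3.4, $\mathcal Z(m')$ is empty on a neighbourhood of a large constant gain. Hence $\mathcal Z(m)$ is empty for almost every $m$.

Choose a generic point of $\mathcal O$ and a large generic $m_0$. We have

$$\sum_iG_{iN}z^{-i}=\frac{T_0}{1-m_0T_0}.$$

Lemma 2, applied to $T_0$, gives $G_0=(w_0-1)/m_0\ne0$. ∎

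Fix these gains. Choose an even multiple $N'$ of $N$ so large that

$$\sum_{i\ne0}|G_{iN'}|\le|G_0|/4,\qquad T(e^{2\pi i/N'})\ne0.$$

By the second condition, the linear relations (10) have an $N'$-periodic solution with

$$A_n^0=c\cos(2\pi n/N'+\vartheta)$$

and suitable kicks $\mu^0_n$, for any $c$ and $\vartheta$. Take $\vartheta$ generic and $c$ large. Then the intervals of radius $1+\sum_l|G_l|$ around $A^0_0,\dots,A^0_{N'-1}$ are disjoint.

Let $\chi_0$ be smooth, equal to $0$ below $1/3$ and to $1$ above $2/3$. On the $n$th interval define

$$\psi(A)=\mu_n^0+m_n(A-A_n^0)+\mathbf 1_{\{0\}}(n)\,\chi_0\big((A-A_0^0)/G_0\big).$$

Extend $\psi$ to a smooth function of compact support. For each $S\subset N'\mathbb Z$, the sequence

$$A_n^S=A_n^0+\sum_{l\in S}G_{n-l}$$

belongs to a solution of the kick map with $\psi_\pm=\psi$. Its slopes are $m_n$, whatever $S$ is. The hypotheses of Proposition 1 hold with $\delta=\min(1,|G_0|/12)$.

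By (9), this $\psi$ is realized by $\kappa_1=0$ and

$$\varphi_\pm(y)=\varphi(y)=c_\omega\int\psi''(A)\sqrt{(y-A)_+}\,dA.$$

The feedback $f=f_\eta$ is smooth, and Proposition 1 gives a chaotic set. Since $A^S$ depends continuously on $S$ and respects shifts by $N'$, every solution in this set has the form (11).

### 4.4 Lyapunov exponents

Along such a solution, $f'(\alpha)-\kappa$ vanishes outside the windows $t_n+J$. Write $\nu_n(s)$ for its value at $t_n+s$. The substitution $s=\sqrt\eta\,\sigma$ gives

$$\int_J|\nu_n|\le C,\qquad\int_J\nu_n=\psi'(A_n^S)+O(\varepsilon+\eta)=m_n+O(\varepsilon+\eta).$$

For $V_n(s)=(-1)^n\delta\alpha(t_n+s)$, the linearization of (3) in integral form is $V=\mathcal KV$, where

$$(\mathcal KV)_n(s)=\sum_{l\le n}(-1)^{n-l}\int_JR(t_n-t_l+s-s')\,\nu_l(s')V_l(s')\,ds'.$$

Regard numbers as constant functions on $J$, and put

$$(\mathcal NV)_l=\int_J\nu_lV_l+\Big(m_l-\int_J\nu_l\Big)V_l(0),\qquad\mathcal K_0=Q\mathcal N.$$

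On sequences of constant functions, $\mathcal N$ acts as $m$.

The symbol of $I-Qm$ has a determinant that is holomorphic for $|z|>\Lambda_0^N$ and equals $1$ at infinity. So $I-Qm$ is invertible in the norm $\sup_n\Lambda^{-n}|V_n|$ for all $\Lambda>\Lambda_0$ outside a discrete set. Choose two such values $\Lambda_1<\Lambda_2$, with $\Lambda_1<2\Lambda_0$ and with $\Lambda_2$ above the forward growth rates in Lemma 3.

Let $\mathcal X_1$, $\mathcal X_2$ and $\mathcal X$ be the spaces of sequences in $C(J)$ bounded by a multiple of $\Lambda_1^n$, $\Lambda_2^n$ and $\max(\Lambda_1^n,\Lambda_2^n)$, respectively. On $\mathcal X_1$ and $\mathcal X_2$,

$$(I-\mathcal K_0)^{-1}=I+(I-Qm)^{-1}Q\mathcal N,$$

with bounds independent of $\varepsilon$, $\eta$ and the solution. Splitting a sequence at $n=0$ gives a uniformly bounded right inverse $\mathcal R$ of $I-\mathcal K_0$ on $\mathcal X$. By Lemma 3, the kernel of $I-\mathcal K_0$ in $\mathcal X$ has dimension at least $k$.

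The entries of $\mathcal K$ and $\mathcal K_0$ are bounded by $C\Lambda_0^{n-l}$, and $R$ is continuous. Hence $\|\mathcal K-\mathcal K_0\|\to0$ on all three spaces as $\varepsilon,\eta\to0$, uniformly over the chaotic set. For small $\varepsilon$ and $\eta$, this has two consequences.

First, $I-\mathcal K$ is injective on $\mathcal X_1$. Second, the map

$$V\mapsto V-\mathcal R\big[(I-\mathcal K)\mathcal R\big]^{-1}(I-\mathcal K)V$$

is close to the identity on $\ker(I-\mathcal K_0)$ and takes it into $\ker(I-\mathcal K)$. The latter kernel in $\mathcal X$ therefore has dimension at least $k$.

For $V$ in this kernel, let $u(t_n+s)=(-1)^n\nu_n(s)V_n(s)$ on the windows and $u=0$ elsewhere. Put

$$\delta\alpha=R*u,\qquad\delta x=e_b*\big(f'(\alpha)\,\delta\alpha\big),\qquad\lambda=\frac{\log\Lambda_1}{2h}.$$

Then $g*\delta x=\delta\alpha$, the function $\delta x$ solves the linearization of (2), and $\delta x=O(e^{\lambda t})$ as $t\to-\infty$.

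If this bound also held as $t\to+\infty$, then $V$ would lie in $\mathcal X_1$, and so $V=0$. Hence $V\mapsto\delta x$ is injective and (4) holds. Since $k$ was arbitrary, Theorem 3 is proved. ∎

## 5. Conclusions

The exponential distribution singled out in [1] is the only one in our class that rules out chaos for every scalar flow. With linear decay, the dividing line is the sign of $P$: at every regular decay rate where the classical frequency condition fails, a feedback with one hump produces chaos.

Within the gamma family, the linear chain trick is the only obstruction to unlimited hyperchaos once $p>1$. The shape $p=2$ gives a three-dimensional system, while the broader distribution with $p=1.01$ admits any number of positive exponents. Rounding a shape parameter to an integer thus changes the range of attainable dynamics.

The theorems describe what a distribution permits. The feedbacks are constructed, and the chaotic sets are not claimed to be attractors. The results therefore do not decide where chaos occurs for the particular Mackey–Glass function studied in [6,7]. The exceptional decay rates in Theorem 2, heavy-tailed distributions, and hyperchaos outside the gamma family remain open here.
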